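\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\gev}{\,\text{GeV}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Electroweak Baryogenesis and Higgs Pair Signatures:\\ A Bound That Survives Cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colored scalars that make the electroweak phase transition strongly first-order tend to enhance Higgs production by gluon fusion, but scalars with negative Higgs portal couplings can cancel the enhancement. We show that the effect then reappears in Higgs pair production. Let $\kappa_g$ and $\kappa_{2g}$ be the $hgg$ and $hhgg$ couplings in Standard Model units, and let $\Delta=(\kappa_g+\kappa_{2g})/2-1$. We allow any number of colored scalars in any representations, with quartic portal couplings of either sign and arbitrary flavor mixing. We prove that their one-loop contribution to the barrier is bounded by that of a single triplet with the same $\Delta$ and the same total coupling strength $Q_*$. The comparison is sharp and uses no high-temperature expansion. It survives the temperature-dependent two-loop QCD corrections for triplets, sextets and octets. A transition with $0.9\,T_C\le\phi_C\le v$ and $T_C\le160\gev$ requires $\Delta>0.14$ if $Q_*\le1.8$, and $\Delta>0.07$ if $Q_*\le3$. Without the restriction $T_C\le160\gev$ the bounds are $0.07$ and $0.03$. We also extend them to a $gg\to hh$ amplitude with exact dependence on the scalar masses.
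\end{abstract}

\section{Introduction}

The Higgs potential that is probed at the Large Hadron Collider (LHC) also governed the breaking of electroweak symmetry in the early Universe. If that event was a first-order phase transition, it may have produced the baryon asymmetry through electroweak baryogenesis (EWBG)~\cite{KRS}. The asymmetry survives only if the Higgs field $\phi_C$ in the broken phase is large enough at the critical temperature $T_C$. We call a transition \emph{strong} when
\beq
0.9\,T_C\le\phi_C\le v=246\gev .
\label{eq:strong}
\eeq
The first inequality is the usual washout condition. The second, which we assume throughout, says that the field does not overshoot its present value. The Standard Model (SM) has only a crossover, near $160\gev$~\cite{DR}, so EWBG needs new particles.

Cohen, Morrissey and Pierce~\cite{CMP} studied a color triplet $X$ with the portal interaction $Q|X|^2|H|^2$. Scanning positive $Q\lesssim1.8$, they found that a strong transition raises the gluon fusion rate by a factor of at least 1.6. This put EWBG in the minimal supersymmetric standard model (MSSM) under severe pressure; see also Refs.~\cite{CJM,KPRW}. Katz and Perelstein~\cite{KP} removed the high-temperature expansion and treated several representations with $Q$ up to 3. Later scans covered further multiplets~\cite{Banta,FK,CS}.

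This test has a known gap. Huang, Shu and Zhang~\cite{HSZ} showed that a second triplet with $Q<0$ can cancel the shift in gluon fusion while making the transition stronger. The single Higgs rate therefore cannot exclude a general colored sector, however well it is measured. Colored scalars also affect $gg\to hh$~\cite{KM,DIL,BMSV,AGT}, but we know of no result showing that a strong transition forces a minimum effect there. We derive one in this paper.

We collect the real components of all new colored scalars in a vector $X$. In the background $|H|^2=\phi^2/2$, their mass terms and quartic portal interactions give
\beq
-\mathcal L\supset\tfrac12X^TM^2(u)X,\qquad
M^2(u)=M^2-(1-u)P,\qquad u=\frac{\phi^2}{v^2},\quad P=\frac{Qv^2}{2}.
\label{eq:model}
\eeq
Here $M^2>0$ is the physical mass matrix, with eigenvalues $m_1^2\le m_2^2\le\dots$. The coupling $Q$ is any real symmetric color-invariant matrix. It need not be positive or commute with $M^2$, and the electroweak charges are arbitrary. As in Ref.~\cite{CMP}, $X$ has no expectation value in either phase. We exclude trilinear couplings $HXX'$ between light multiplets. If $X'$ is heavy enough to be integrated out, such a coupling is included as a negative contribution to $Q$.

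Two numbers will characterize the whole sector:
\beq
Q_*^2=\frac16\Tr Q^2,\qquad
\Delta=\frac1{32}\Tr\,(Cx^2),\qquad\text{where } x=M^{-1}PM^{-1}
\label{eq:defs}
\eeq
and $C$ is the quadratic color Casimir. For one triplet, $Q_*=|Q|$ and $\Delta=x^2/4$. We will see that $1+\Delta$ is the mean of the $hgg$ and $hhgg$ couplings, $\kappa_g$ and $\kappa_{2g}$, each normalized to the SM.

Our main result is a sharp comparison of any such sector with one triplet that has the same $Q_*$ and $\Delta$. It implies that a strong transition with $T_C\le160\gev$ requires
\beq
\frac{\kappa_g+\kappa_{2g}}2>
\begin{cases}1.14, & Q_*\le1.8,\\ 1.07, & Q_*\le3.\end{cases}
\label{eq:main}
\eeq
If $T_C$ is restricted only by Eq.~\eqref{eq:strong}, the bounds are $1.07$ and $1.03$. Thus a sector with $Q_*\le1.8$ and $T_C\le160\gev$ that is tuned to $\kappa_g=1$ must have $\kappa_{2g}>1.28$. These are analytic statements about the perturbative potential defined below, and they involve no parameter scan.

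We prove the comparison in Section~\ref{sec:ewpt} and relate $\Delta$ to gluon fusion in Section~\ref{sec:higgs}. Section~\ref{sec:combo} derives Eq.~\eqref{eq:main} and treats larger couplings. Light squarks are the subject of Section~\ref{sec:mssm}. We discuss collider tests in Section~\ref{sec:collider} and conclude in Section~\ref{sec:conc}.

\section{The Electroweak Phase Transition}\label{sec:ewpt}

We use the resummed one-loop potential of Ref.~\cite{KP}, written for a mass matrix:
\beq
V=V_{\rm SM}+V_X,\qquad V_X=V_0(u)+\Tr f_T\big(M^2(u)+\Pi\big).
\label{eq:V}
\eeq
The term $V_{\rm SM}$ contains the tree-level potential and the top, $W$ and $Z$ loops. The vacuum term is $V_0=\Tr f_0(M^2(u))$, plus counterterms in $u$ and $u^2$ that set $V_0'(1)=V_0''(1)=0$. We need only the second derivatives of the standard one-loop functions. For one real scalar of squared mass $\rho=y^2T^2$, they are
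\beq
f_0''(\rho)=\frac{\ln\rho}{32\pi^2},\qquad
f_T''(\rho)=-\frac{k(y)}{8\pi^2},\qquad
k(y)=\sum_{j\ge1}K_0(jy)=\int_0^\infty\!\frac{d\chi}{e^{y\cosh\chi}-1}.
\eeq
The thermal mass matrix $\Pi$ is field independent and color invariant, and it includes the effect of the $X$ self-couplings. We assume that $\Pi\ge cT^2$ for some $c\ge0$. For matrices, $A\ge B$ means that $A-B$ is positive semidefinite.

At $T_C$ we have $V(0)=V(u_C)$ and $V'(u_C)=0$, where primes on $V$ denote $u$ derivatives. Integration by parts gives
\beq
\avg{V''}=0,\qquad \avg{g}\equiv\frac2{u_C^2}\int_0^{u_C}du\,u\,g(u).
\label{eq:crit}
\eeq
The new scalars must therefore supply enough negative curvature in $u$ to offset the Higgs quartic. That curvature is quadratic in $P$, which is why both signs of $Q$ strengthen the transition, as Ref.~\cite{HSZ} observed at high temperature.

\subsection{Comparison with a Single Triplet}

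The function $y^4k(y)$ attains its maximum, $\beta\simeq3.008$, at $y_m\simeq3.45$. Define
\beq
\hat k(y)=\begin{cases}k(y),&y\le y_m,\\ \beta/y^4,&y\ge y_m,\end{cases}
\qquad\quad x_*=2\sqrt\Delta,\qquad m_*^2=\frac{Q_*v^2}{2x_*}.
\eeq
Every colored representation has $C\ge4/3$ and at least six real components. Hence $\Tr x^2\le24\Delta$, and every eigenvalue of $x$ lies in $[-x_*,x_*]$.

Let $0\le r<1$ be any upper bound on the eigenvalues of $x$. If $\Delta<1/4$, one can always take $r=x_*$. We will show that, for all $T$ and all $0\le u\le1$,
\beq
\boxed{\;-V_X''(u)\le\frac{3Q_*^2v^4}{64\pi^2}
\left[-\ln z+4\,\hat k\!\left(\sqrt{\frac{z\,m_*^2}{T^2}+c}\,\right)\right],
\qquad z=1-r+ru .\;}
\label{eq:comp}
\eeq
The prefactor equals $\Tr P^2/32\pi^2$.

\paragraph{Concavity.}
We first show that $\hat k\ge k$ is an increasing, concave function of $\eta=y^{-4}$. We use the standard facts that $K_1/K_0>1$ and that $K_1(y)/K_0(y)$ and $\sqrt y\,e^yK_1(y)$ decrease. With $k_1=-dk/dy=\sum_jjK_1(jy)$, we have $dk/d\eta=y^5k_1/4>0$ and
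\beq
\frac{d\ln(y^5k_1)}{d\ln y}=4-y\,\frac{\sum_jj^2K_0(jy)}{\sum_jjK_1(jy)}
\ge4-y\,\frac{\sum_jj^2e^{-jy}}{\sum_jje^{-jy}}=4-y\coth\frac y2 .
\eeq
The inequality follows by replacing $K_0$ with $K_1$ and noting that the weights $jK_1(jy)$ fall faster in $j$ than $je^{-jy}$. The right side is positive for $y\le3.8$, so $k$ is concave in $\eta$ there.

For $y\ge3.8$ we have $yK_1(y)>4K_0(y)$, because $K_1(4)/K_0(4)>1.1$. Thus $y^4k$ decreases there term by term, and $y_m<3.8$. At $y_m$ the tangent to $k$ as a function of $\eta$ is the line $\beta\eta$. This proves the claim, and shows also that $y^4\hat k$ is nondecreasing.

\paragraph{The vacuum term.}
For a positive matrix $A$ with eigenvalues $a_i$, let $A_t=t\,A\otimes1+(1-t)\,1\otimes A$, and regard $P$ as a vector on which $A_t$ acts. Second-order perturbation theory in the eigenbasis of $A$ gives~\cite{Bhatia}
\beq
\frac{d^2}{d\alpha^2}\Tr f(A+\alpha P)\Big|_{\alpha=0}
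=\sum_{ij}P_{ij}^2\,\frac{f'(a_i)-f'(a_j)}{a_i-a_j}
=\int_0^1dt\,\big(P,f''(A_t)P\big).
\label{eq:DK}
\eeq
Now $M^2(u)=M[1-(1-u)x]M\ge zM^2$, and the logarithm preserves matrix inequalities~\cite{Bhatia}. Therefore
\beq
-V_0''(u)=\frac1{32\pi^2}\int_0^1dt\,\Big(P,\big[\ln(M^2)_t-\ln(M^2(u))_t\big]P\Big)
\le-\frac{\Tr P^2}{32\pi^2}\ln z .
\label{eq:vac}
\eeq

\paragraph{The thermal term.}
Take $A=M^2(u)+\Pi$. After division by $\Tr P^2$, the last expression in Eq.~\eqref{eq:DK} is an average of $f''$ over a probability measure. Jensen's inequality in the variable $\eta$ gives
\beq
-\frac{d^2}{du^2}\Tr f_T(A)\le\frac{\Tr P^2}{8\pi^2}\,\hat k(y_A),\qquad
\frac1{(y_AT)^4}=\frac{\int_0^1dt\,(P,A_t^{-2}P)}{\Tr P^2}=\frac{\Tr\,(A^{-1}P)^2}{\Tr P^2}.
\label{eq:jensen}
\eeq
The quantity $\Tr(GPGP)$ increases with $G\ge0$, since $PGP\ge0$. Using $A\ge zM^2+cT^2$, we find in the mass basis
\beq
\Tr\,(A^{-1}P)^2\le\sum_{ij}\frac{P_{ij}^2}{(zm_i^2+cT^2)(zm_j^2+cT^2)}
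\le\sum_{ij}\frac{P_{ij}^2}{(zm_im_j+cT^2)^2}
\le\frac{\Tr P^2}{(zm_*^2+cT^2)^2}.
\eeq
The last step is Jensen's inequality again. The function $\zeta/(z+cT^2\sqrt\zeta)^2$ is increasing and concave in $\zeta=(m_im_j)^{-2}$, and the mean of $\zeta$ with weights $P_{ij}^2$ is $\Tr x^2/\Tr P^2\le m_*^{-4}$. Thus $y_A^2\ge zm_*^2/T^2+c$, which completes the proof of Eq.~\eqref{eq:comp}.

\paragraph{Sharpness.}
Consider one triplet with coupling $Q_*$, mass $m_*$ and $\Pi=cT^2$. With $r=x_*$ it gives equality in Eq.~\eqref{eq:comp} wherever its thermal mass is below $y_mT$. In this range the bound cannot be improved, even by imposing $\kappa_g=1$. To see this, add $N$ triplets with $x=-x_*/N$ and $m^2=N^{1/4}v^2$. They set $\kappa_g=1$ by Eq.~\eqref{eq:kappas} below. Their contributions to $\Delta$, $\Tr P^2$ and $V_X''$ all vanish in the formal limit $N\to\infty$.

\subsection{Gluon Exchange at Two Loops}\label{sec:twoloop}

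Two-loop diagrams with a gluon can strengthen the transition considerably relative to the resummed one-loop result~\cite{Espinosa,CP}. We now show that they respect Eq.~\eqref{eq:comp} with $c=0$, which is the version used for all our numbers.

Gluons couple diagonally to mass eigenstates, so these diagrams add a term $f_2=\frac12g_s^2C\,W(\rho)$ to $f_T$. The gluonic part of the thermal mass is contained in $W$ and is then left out of $\Pi\ge0$. In $D$ dimensions the seagull and sunset diagrams sum to
\beq
(D-2)\,\mathcal I_0\mathcal I_\rho+\tfrac12\mathcal I_\rho^2+2\rho\,\mathcal H .
\eeq
Here $\mathcal I_\rho$ is the tadpole sum-integral, and $\mathcal H$ is the sunset with squared masses $(\rho,\rho,0)$.

We sort the terms by their number of Bose factors $n$, as in Ref.~\cite{LS}. A single gluon factor multiplies the vacuum polarization at zero virtuality, which vanishes. A single scalar factor multiplies the on-shell scalar self-energy. In the $\overline{\rm MS}$ scheme with $\mu=T=T_C$, the full temperature-dependent part is
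\beq
W=\frac{T^2}6I+\frac12I^2+2\rho H+\frac{\rho\,d}{16\pi^2}\,I,\qquad d=7-6\ln y,
\eeq
where, with $p=\sqrt{E^2-\rho}$,
\beq
I=\frac1{2\pi^2}\int_{\sqrt\rho}^\infty dE\,p\,n(E),\qquad
H=\frac1{16\pi^4}\int_{\sqrt\rho}^\infty dE\,dE'\,n(E)n(E')\ln\left|\frac{p+p'}{p-p'}\right| .
\eeq
At small $\rho$, $W$ contains $-T^2\rho\ln\rho/16\pi^2$, the logarithm responsible for the known enhancement.

At fixed energies, the $\rho$ derivative of the logarithm in $H$ is $-1/pp'$. Hence $H'=-I'^2$, in analogy with the factorization of the vacuum sunset~\cite{DS}. It follows that
\beq
W''=\frac{T^2I''}6+(II''-I'^2)+2|I'|\big(2\rho I''-|I'|\big)
-\frac{3I/\rho+2(d-3)|I'|-d\,\rho I''}{16\pi^2}.
\label{eq:W2}
\eeq
Set $b=T^2I''=k_1/8\pi^2y$ and $\theta=k/k_1$. The Bessel series give $I/\rho\le4b$, $|I'|=2y\theta b$ and $\rho I''=y^2b$. We have $\theta\le1$, and also $\theta\le y$ because $yk(y)$ decreases. The third term in Eq.~\eqref{eq:W2} is therefore nonnegative. So is the second, since the proper-time representation writes $I(\rho)$ as the Laplace transform of a positive function. Thus
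\beq
W''\ge\frac b{16\pi^2}\,(14.3-Y),\qquad Y=4(d-3)\,y\theta-d\,y^2 .
\eeq
For $y\le5$ there are four cases:
\begin{itemize}
\item If $y\le1$, then $Y\le9(1-2\ln y)y^2\le9$.
\item If $3\le d\le7$, then $Y\le4(d-3)^2/d\le64/7$.
\item If $0\le d\le3$, then $Y\le0$.
\item If $d<0$, then $y>3.2$, $|d|<2.66$ and $\theta\ge(1-e^{-y})^2K_0(y)/K_1(y)>1/2$. Hence $Y=y\,[\,|d|(y-4\theta)-12\theta\,]<10$.
\end{itemize}
So $W$ is convex for $y\le5$: screening by gluons outweighs the logarithmic enhancement.

For $y\ge5$ we use $Y\le|d|y^2$, $y^4k\le2.32$, $k_1\le1.36\,e^{-y}/\sqrt y$ and $|d|\,y^{9/2}e^{-y}<30$. These give
\beq
-8\pi^2y^4(f_T+f_2)''\le y^4k+\frac{g_s^2C}{32\pi^2}\,|d|\,y^5k_1\le2.32+0.13\,g_s^2C .
\eeq
The right side is below $\beta$ if $g_s^2C\le5$, which covers triplets, sextets and octets for $g_s^2\le1.5$. Then $-8\pi^2(f_T+f_2)''\le\hat k$ for every mass. This is the only property of $f_T$ used in Eq.~\eqref{eq:jensen}, so the comparison is unchanged.

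The one-loop bound with $c=0$ also holds if only the Matsubara zero modes are resummed~\cite{AE}. That scheme adds $-(T/12\pi)\Tr[(M^2(u)+\Pi)^{3/2}-M^3(u)]$ to the unresummed potential. This term is convex in $u$, by Eq.~\eqref{eq:DK} and the fact that $A\mapsto A^{-1/2}$ reverses matrix inequalities.

\section{Single and Double Higgs Production}\label{sec:higgs}

At leading order, the low-energy theorem~\cite{LET} gives the Higgs couplings to gluons as
\beq
\mathcal L=\frac{\alpha_s}{12\pi}G^a_{\mu\nu}G^{a\mu\nu}
\left[\ln\frac\phi v+\frac1{64}\Tr\big(C\ln M^2(u)\big)\right]
\supset\frac{\alpha_s}{12\pi}G^a_{\mu\nu}G^{a\mu\nu}
\left[\kappa_g\frac hv-\kappa_{2g}\frac{h^2}{2v^2}\right].
\eeq
Expanding with $u-1=2h/v+h^2/v^2$, we find
\beq
\kappa_g=1+\delta,\qquad\kappa_{2g}=1-\delta+2\Delta,\qquad\delta=\frac1{32}\Tr\,(Cx).
\label{eq:kappas}
\eeq
For two unmixed stops this agrees with Ref.~\cite{BMSV}. Different scalars can cancel in $\delta$, but $\delta$ drops out of $\kappa_g+\kappa_{2g}=2+2\Delta$, and $\Delta$ is a sum of squares.

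The scalars of interest are not much heavier than the Higgs boson, so one may worry that finite-mass effects reduce $\Delta$. We can rule this out in a definite kinematic configuration. Consider $gg\to hh$ at $90^\circ$, with both gluons polarized normal to the scattering plane. Normalize the heavy-top amplitude to $3m_h^2/(\hat s-m_h^2)-1$. The exact one-loop contribution of the scalars is then
\beq
\mathcal A_X=\delta(\hat s)\left[\frac{3m_h^2}{\hat s-m_h^2}+1\right]-2\Delta(\hat s).
\label{eq:amp}
\eeq
The part linear in $Q$ is fixed by the $gg\to h^*$ form factor $\delta(\hat s)$, because the $hXX$ and $hhXX$ vertices are proportional to the same matrix. The part quadratic in $Q$ defines $\Delta(\hat s)$. We claim that
\beq
\Delta(\hat s)\ge\Delta\qquad\text{for}\qquad4m_h^2\le\hat s<\min\,(4m_1^2,\;30\,m_h^2).
\label{eq:box}
\eeq

To show this we use the worldline representation~\cite{WL}. The four vertices sit on a loop of proper time $\tau$, at positions on a circle of unit length. The Green function is $G(\sigma)=\sigma(1-\sigma)$, extended periodically. Put the Higgs vertices at $0$ and $a$, and the gluons at $\sigma_1$ and $\sigma_2$.

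With all momenta incoming, each pair of vertices contributes $\exp(-\tau\,k_i\!\cdot\! k_j\,G)$. The products $k_i\cdot k_j$ are $\hat s/2$ for the gluons, $\hat s/2-m_h^2$ for the Higgs bosons, and $-\hat s/4$ for mixed pairs. The polarizations are orthogonal to every momentum, so the gluon vertices contract only with each other. Their contraction is proportional to a delta function of $\sigma_1-\sigma_2$, minus 1. Writing $\omega=\tau\hat s/4$ and $\psi(\sigma)=G(\sigma)+G(\sigma-a)$, we obtain
\begin{align}
\Delta(\hat s)&=\frac1{32}\sum_{ij}C_iP_{ij}^2\,\frac{12}{\hat s}\int_0^\infty d\tau\int_0^1da\;
e^{-\tau[(1-a)m_i^2+am_j^2]}\,J,\\
J&=e^{-\tau(\hat s/2-m_h^2)G(a)}\left[\int d\sigma\,e^{2\omega\psi(\sigma)}
-\iint d\sigma_1d\sigma_2\,e^{\omega[\psi(\sigma_1)+\psi(\sigma_2)-2G(\sigma_1-\sigma_2)]}\right].
\end{align}
The normalization is fixed by the limit of small momenta, where $J\to\omega/3$ and $\Delta(\hat s)\to\Delta$. Since $2\psi-G(a)\le1$, the integral converges for $4m_h^2\le\hat s<4m_1^2$.

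By the inequality of arithmetic and geometric means, the bracket in $J$ is at least $\int e^{2\omega\psi}\times\int(1-e^{-2\omega G})$. We have $\int G=1/6$ and $\int G^2=1/30$, so Jensen's inequality gives
\beq
\int e^{2\omega\psi}\ge e^{2\omega/3},\qquad
\int(1-e^{-2\omega G})\ge\int2\omega G\,e^{-\omega G}\ge\frac\omega3\,e^{-\omega/5}.
\eeq
Together with $G(a)\le1/4$, this yields
\beq
J\ge\frac\omega3\exp\left[\frac\tau4\left(m_h^2-\frac{\hat s}{30}\right)\right],
\eeq
which proves Eq.~\eqref{eq:box}. In this range, any lower bound on $\Delta$ also bounds a combination of the exact one-loop $gg\to h^*$ and $gg\to hh$ amplitudes.

\section{Combined Results}\label{sec:combo}

We now insert the comparison into Eq.~\eqref{eq:crit}. We measure curvatures in units of the tree-level value, $U=4V''/m_h^2v^2$, and take $(m_h,m_t,m_W,m_Z)=(125,173,80.4,91.2)\gev$. Numerical values follow from the exact series~\cite{GR}
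\beq
4k(y)=\frac{2\pi}y+\ln\frac{y^2}{c_B}+2\sum_{n\ge1}\left[\Big(n^2+\frac{y^2}{4\pi^2}\Big)^{-1/2}-\frac1n\right],
\qquad c_B=16\pi^2e^{-2\gamma_E}=49.78 .
\label{eq:series}
\eeq
The last term is negative, and is at most $-\zeta(3)y^2/4\pi^2+3\zeta(5)y^4/64\pi^4$. The fermionic function $k_F(y)=k(y)-2k(2y)$ is decreasing, and the same series gives $4k_F\le\ln(c_B/16y^2)+7\zeta(3)y^2/4\pi^2$.

\subsection{The Standard Model Contribution}

With $y_i=m_i\phi/vT$, the SM curvature obeys
\beq
U_{\rm SM}\ge1-\epsilon_t\big[\ln u+4k_F(y_t)\big]-\sum_{i=W,Z}\epsilon_i\big[-\ln u+4\hat k(y_i)\big].
\label{eq:USM}
\eeq
Here $\epsilon_i=n_im_i^4/8\pi^2m_h^2v^2$ with $n_{t,W,Z}=12,6,3$, so $\epsilon_{t,W,Z}=0.14397,\,0.003358,\,0.002780$. Debye masses are covered by Eq.~\eqref{eq:jensen}: each longitudinal mass matrix has the form $A=uP+\Pi$ with $P$ of rank one, so $\Tr(A^{-1}P)^2\le u^{-2}$.

Let $\xi=\phi_C/T$. The average of the right side of Eq.~\eqref{eq:USM} decreases if $T$ is raised at fixed $\xi$, since only $\ln u$ changes and $\epsilon_t>\epsilon_W+\epsilon_Z$. It also decreases if $T$ is raised at fixed $\phi_C$. Starting from a strong transition, we use the first operation until $\phi_C=v$ and the second thereafter. We can thus reach any $T$ between $\max(T_C,70\gev)$ and $v/0.9$, arriving with $0.9\le\xi<3.52$. At that point $\hat k=k$, and the series bounds give
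\beq
\avg{U_{\rm SM}}\ge0.8908-0.13784\,\ln\frac{T^2}{(160\gev)^2}-\frac{0.1489}\xi-0.01012\,\xi^2 .
\eeq
This is concave in $\xi$, and its smaller endpoint value is at $\xi=0.9$. For any such $T$, the SM curvature at the transition therefore satisfies
\beq
\avg{U_{\rm SM}}\ge R(T)\equiv0.716-0.138\,\ln\frac{T^2}{(160\gev)^2}.
\label{eq:R}
\eeq

\subsection{The Lower Bound on $\Delta$}

Suppose that a strong transition has $T_C\le\bar T$, $Q_*\le\bar Q$ and $\Delta\le\bar\Delta<1/4$. Take $r=2\sqrt{\bar\Delta}$ and $c=0$. The right side of Eq.~\eqref{eq:comp} increases with $\Delta$. It also increases with $Q_*$, because $y^4\hat k$ is nondecreasing. We may therefore evaluate $m_*$ at $(\bar Q,\bar\Delta)$, and Eq.~\eqref{eq:crit} requires
\beq
\avg{U_{\rm SM}}\le\epsilon\,\Big\langle-\ln z+4\hat k\big(\sqrt z\,m_*/T_C\big)\Big\rangle,\qquad
\epsilon=\frac{3\bar Q^2v^2}{16\pi^2m_h^2}=0.07358\,\bar Q^2 .
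\label{eq:need}
\eeq
The function being averaged on the right decreases with $u$, so we may set $\xi=0.9$ there. At fixed $\xi$ its thermal part increases with temperature, so that part may be evaluated at $\bar T$.

For any function with $g'''\le0$,
\beq
\avg g\le\tfrac19\,g(0)+\tfrac89\,g(3u_C/4).
\label{eq:radau}
\eeq
This is the Gauss--Radau rule. It is exact for quadratics, and the interpolation remainder is $u(u-3u_C/4)^2/6$ times a value of $g'''$. The rule applies to $-\ln z$. It also applies to $k$, which is the Laplace transform of a positive function in the variable $y^2$. In every case below, $y<y_m$ throughout the average at $\bar T$, so $\hat k=k$.

Define $u_1(T)=\frac34(0.9\,T/v)^2$, $z_0=1-r$, $z_1(T)=1-r+ru_1(T)$, and $y_j^2=z_jm_*^2/\bar T^2$ with $z_1$ evaluated at $\bar T$. Then Eq.~\eqref{eq:need} implies $\avg{U_{\rm SM}}\le\epsilon\,[L(T_C)+\Theta]$, where
\beq
L(T)=-\tfrac19\ln z_0-\tfrac89\ln z_1(T),\qquad\Theta=\tfrac49\,k(y_0)+\tfrac{32}9\,k(y_1).
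\eeq
Table~\ref{tab} lists these quantities. In each row $\epsilon\,[L(\bar T)+\Theta]<R(\bar T)$, so no strong transition occurs at $T_C=\bar T$.

\begin{table}[t]
\centering\small
\begin{tabular}{cccc|cccc|cc}
$\bar Q$&$\bar T$ [GeV]&$\bar\Delta$&$r$&$y_0^2$&$y_1^2$&$\Theta$&$L(\bar T)$&$\epsilon(L+\Theta)$&$R(\bar T)$\\\hline
1.8&160&0.1406&0.750&0.709&1.256&2.034&0.878&0.694&0.716\\
1.8&273.3&0.0702&0.530&0.646&1.193&2.148&0.210&0.562&0.568\\
3&160&0.0702&0.530&3.144&4.056&0.519&0.529&0.694&0.716\\
3&273.3&0.0301&0.347&2.286&3.198&0.713&0.128&0.557&0.568\\\hline
$\sqrt2$&160&0.30&$\sqrt{0.6}$&0.344&0.648&3.699&0.927&0.681&0.716
\end{tabular}
\caption{\small The largest curvature the scalars can supply, $\epsilon(L+\Theta)$, and the least that a strong transition needs, $R$. The entries for $\Theta$ use the upper bound stated below Eq.~\eqref{eq:series}. The last row is used in Section~\ref{sec:mssm}.}
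\label{tab}
\end{table}

It remains to exclude lower temperatures. If $T_C\le70\gev$, we use $L\le-\ln z_0$. Every row has $\epsilon(\Theta-\ln z_0)<0.85$, whereas $R(70\gev)>0.94$. Between $70\gev$ and $\bar T$ we have
\beq
\frac{d\,(\epsilon L-R)}{d\ln T^2}=0.138-\frac{8\epsilon}9\,\frac{ru_1}{z_1}.
\eeq
The subtracted term grows with $T$. At $\bar T$ it equals $0.092$, $0.097$, $0.132$, $0.168$ and $0.061$ in the five rows. Except in the fourth row, $\epsilon L-R$ is therefore largest at $\bar T$. In the fourth row the derivative is negative only for $u_1>0.57$. The maximum then exceeds the value at $\bar T$ by less than $0.030\ln(0.75/0.57)<0.009$, which is smaller than the margin of $0.011$ in the table.

A strong transition thus requires $\Delta>\bar\Delta$. The first and third rows give Eq.~\eqref{eq:main}. Since Eq.~\eqref{eq:strong} implies $T_C\le v/0.9\simeq273.3\gev$, the second and fourth rows need no further assumption on $T_C$. This matters because negative portal couplings can raise the critical temperature.

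For a single triplet with $0<Q\le1.8$, the first row gives $x>0.75$, and so $\kappa_g^2>1.41$. This is consistent with the factor 1.6 found numerically in Ref.~\cite{CMP}. Our constant is weaker in that special case, as expected from setting $c=0$ and leaving $T_C$ free. In exchange it covers the sectors of Eq.~\eqref{eq:model} for which $\kappa_g$ gives no constraint.

\subsection{Larger Portal Couplings}

As $Q_*$ grows, heavier scalars can build the barrier through $V_0$, and the bound on $\Delta$ weakens. Numerical studies associate strong transitions with an enhanced Higgs self-coupling $\kappa_\lambda$~\cite{NP}. We can prove that it takes over in this regime.

We define $\kappa_\lambda$ from the zero-temperature potential, so that $\kappa_\lambda-1=8V_0'''(1)/3m_h^2v^2$. Let $w=1-u$, $\mathcal M=(M^2)_t$, $\mathcal P=P_t$ and $\mathcal G_w=(\nu+\mathcal M-w\mathcal P)^{-1}$. The operator in Eq.~\eqref{eq:vac} is
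\beq
\ln\mathcal M-\ln(\mathcal M-w\mathcal P)=\int_0^\infty d\nu\,
\big[w\,\mathcal G_0\mathcal P\mathcal G_0+w^2\,\mathcal G_0\mathcal P\mathcal G_w\mathcal P\mathcal G_0\big].
\eeq
The first term produces $wV_0'''(1)$. For the second, suppose $x_*<1$. Since $-x_*\mathcal M\le\mathcal P\le x_*\mathcal M$, we have $\mathcal G_w\le\mathcal M^{-1}/(1-x_*)$ and $\mathcal P\mathcal M^{-1}\mathcal P\le x_*^2\mathcal M$. Also $\int d\nu\,\mathcal G_0\mathcal M\mathcal G_0=1$, so the second term is at most $x_*^2/(1-x_*)$. Bounding the thermal term with $\hat k\le\beta/y^4$, we find that a strong transition requires
\beq
\frac32\avg w(\kappa_\lambda-1)\ge R(\bar T)-\frac{\epsilon\,x_*^2}{1-x_*}
-\frac{12\beta\,\Delta\,\bar T^4}{\pi^2m_h^2v^2(1-x_*)^2}.
\eeq
For $Q_*\le10$, $\Delta\le0.005$ and $\bar T=160\gev$, the subtracted terms are below $0.172$ and $0.018$. Since $0<\avg w<1$, we conclude that
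\beq
\Delta>0.005\qquad\text{or}\qquad\kappa_\lambda>1.35 .
\eeq
For $\bar T=v/0.9$ the second alternative becomes $\kappa_\lambda>1.16$. The range $Q_*\le10$ extends beyond the couplings for which a one-loop potential can be expected to be accurate.

\section{Application to Light Squarks}\label{sec:mssm}

The MSSM-like scenario of Ref.~\cite{HSZ} has a light right-handed stop, a light right-handed sbottom and a heavy squark doublet. Integrating out the doublet leaves two triplets of the form in Eq.~\eqref{eq:model}. The stop coupling $Q_{\tilde t}$ is at most about $y_t^2$, while large sbottom mixing makes $Q_{\tilde b}$ negative. The illustrative point of Ref.~\cite{HSZ} has $Q_{\tilde t}=-Q_{\tilde b}=1$. As those authors explain, vacuum stability then calls for quartic couplings beyond the MSSM. These enter our potential only through $\Pi$ and the measured Higgs mass.

With only two triplets, cancelling the single Higgs signal strengthens our bound. We neglect the other superpartners, and assume $|Q_{\tilde t}|,|Q_{\tilde b}|\le1$, so that $Q_*\le\sqrt2$. If $\kappa_g\le1$, then $x_{\tilde t}+x_{\tilde b}\le0$. A positive eigenvalue of $x$ is then accompanied by a negative one of at least the same size. Because $\Delta=(x_{\tilde t}^2+x_{\tilde b}^2)/4$, we may take $r=\sqrt{2\bar\Delta}$ in place of $2\sqrt{\bar\Delta}$.

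The last row of Table~\ref{tab} now shows that a strong transition with $T_C\le160\gev$ needs $\Delta>0.30$. Therefore
\beq
\kappa_g\le1\quad\Longrightarrow\quad\kappa_{2g}>1.6 .
\label{eq:mssm}
\eeq
A sbottom that hides the stop in the $hgg$ coupling leaves an excess of more than $60\%$ in the $hhgg$ coupling.

\section{Collider Signals}\label{sec:collider}

\subsection{$X$ Signals}

Our proof used $\Delta$ only through $\Tr x^2\le24\Delta$, so it establishes the slightly stronger statement $\Tr x^2>24\bar\Delta$. Since $\Tr x^2\le\Tr P^2/m_1^4$, the lightest colored scalar must satisfy
\beq
m_1^2<\frac{\bar Qv^2}{4\sqrt{\bar\Delta}} .
\eeq
For $T_C\le160\gev$, this gives $m_1<270\gev$ when $Q_*\le1.8$ and $m_1<414\gev$ when $Q_*\le3$. Such a state is produced copiously at the LHC, but the direct limits depend on how it decays. The bound on $\Delta$ is independent of the decay modes.

\subsection{Higgs Signals}

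In the low-energy limit the $gg\to hh$ amplitude is proportional to
\beq
\kappa_g\kappa_\lambda\,\frac{3m_h^2}{\hat s-m_h^2}-\kappa_{2g}.
\eeq
The two terms cancel at threshold in the SM. At $\kappa_g=\kappa_\lambda=1$, an excess in $\kappa_{2g}$ therefore raises the rate, with the largest relative effect at low invariant mass. An excess in $\kappa_\lambda$ acts with the opposite sign but has a different dependence on $\hat s$, so the invariant mass distribution is needed to separate them.

The experiments quote the contact coefficient $c_{gghh}=-(\kappa_{2g}-1)/3$. With the other couplings fixed to their SM values, ATLAS finds $-0.38<c_{gghh}<0.49$ at $95\%$ confidence~\cite{ATLAS}. For $\kappa_g=1$, the two cases of Eq.~\eqref{eq:main} give $c_{gghh}<-0.09$ and $c_{gghh}<-0.046$, while Eq.~\eqref{eq:mssm} gives $c_{gghh}<-0.2$. These targets are smaller than that limit by factors of about two to eight.

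This comparison is only indicative. Equation~\eqref{eq:box} controls one polarization at one angle, below the $X$ pair threshold. An experimental exclusion would need the full loop amplitudes over the whole spectrum, and we do not claim a bound on the total pair production rate.

\section{Conclusions}\label{sec:conc}

We have extended the connection between EWBG and gluon fusion to colored scalar sectors with any multiplicity, representations, flavor mixing and signs of the quartic portal couplings. The $hgg$ coupling alone cannot test this class. The sum of the $hgg$ and $hhgg$ couplings can, because its shift is a sum of squares that also limits the curvature available to form a barrier. Equation~\eqref{eq:comp} states that limit, and a single triplet saturates it. A strong transition with $T_C\le160\gev$ then forces at least one of the two couplings above its SM value by $14\%$ for $Q_*\le1.8$, or by $7\%$ for $Q_*\le3$.

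The bounds on $\Delta$ hold for the resummed one-loop potential with nonnegative thermal masses. For $g_s^2C\le5$ they also hold with the temperature-dependent two-loop QCD terms of the new scalars included. We have omitted Higgs and Goldstone loops, the remaining two-loop terms, and higher-order corrections to the gluon couplings. Trilinear mixing between two light multiplets also remains open, since $\kappa_g+\kappa_{2g}-2$ can then be negative~\cite{BMSV}. Within these limits, measuring both couplings gives a test of colored-scalar EWBG that cancellations among the scalars cannot evade.

\end{document}
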